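\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\title{\large\bf Exact Minimum Of Two-Loop QCD Effective Action\\ And The Confinement Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mitra [hep-ph/0207258] proposed to fix the scale $\mu$ of the gluon propagator $1/k^2+2\mu^2/k^4$ by making the two-loop effective action stationary, and estimated $\Lambda/\mu=0.246$. That number rests on an approximate mass function and changes with the subtraction scheme. We solve the problem with the full quark propagator and a scheme-independent action. First we prove that the coupled rainbow equations for $A(p)$ and $B(p)$ have at most one solution with $B>0$, for any positive gluon propagator and also in the chiral limit. For a class of kernels that includes the confining one, this solution has the lowest effective potential of all solutions. We then remove the infrared and ultraviolet regulators and reduce the action exactly to one ordinary differential equation. At fixed $\Lambda$ and subcritical coupling, the action has exactly one stationary point in $\mu$. It is the absolute minimum, and it obeys $e^{-1}<\Lambda/\mu<e^{-8/9}$, that is, $0.367<\Lambda/\mu<0.412$.\\
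Keywords: confinement scale, effective action, Schwinger-Dyson equation, uniqueness, bag constant.
\end{abstract}

\section{Introduction}

At large momenta QCD is governed by the single scale $\Lambda$. At small momenta one usually introduces a second scale, such as a string tension, although for massless quarks it must be a pure number times $\Lambda$. Lattice simulations can measure ratios of this kind \cite{lat}. An analytic approach needs a self-consistency condition to fix them, and the Gribov gap equation, known to two loops \cite{gracey}, is one such condition. We are concerned with another, proposed by Mitra \cite{mitra} for the model of linear confinement introduced in \cite{mh}.

In that model three flavours of massless quarks exchange a Landau gauge gluon with
\begin{equation}\label{model}
\Delta(k^2)=\frac1{k^2}\Big[1+\frac{2\mu^2}{k^2+m^2}\Big],\qquad
\lambda\equiv\frac{\alpha_s(\mu)}{\pi}=\frac{2}{9\ln(\mu/\Lambda)} .
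\end{equation}
The regulator $m$ is sent to zero at the end. We keep it only inside the bracket, as in eq.~(4.5) of \cite{mitra}. The two-loop Cornwall-Jackiw-Tomboulis (CJT) action \cite{cjt} is used at two levels. Variation of the quark propagator gives the Schwinger-Dyson equation (SDE). Variation of $\mu$, with the solution inserted, is then to give $\Lambda/\mu$.

The value $0.246$ found in \cite{mitra} is open to three objections.
\begin{enumerate}
\item It uses $A(p)=1$, which holds only for the $k^{-2}$ term, and an approximate mass function whose square is negative at large $p$.
\item The potential has poles proportional to $\lambda^2\mu^4$. A finite change of their subtraction adds an arbitrary constant to the stationarity condition, eq.~(5.1) of \cite{mitra}, and can put its root anywhere.
\item The variation is made in $\lambda$ at fixed $\mu$, instead of in $\mu$ at fixed $\Lambda$.
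\end{enumerate}

To remove these objections we must first know which solution of the SDE to insert. The coupled equations can have many solutions, whose stability has been compared numerically \cite{wang}. The strongest existence theorem that we know is due to Roberts \cite{roberts}. It constructs positive solutions for a class of kernels, and does not address uniqueness or the value of the action. For a positive bare mass, uniqueness is essentially a case of the theorem of Helton, Rashidi Far and Speicher \cite{hrs} on the Dyson equation of random matrix theory. Their theorem does not cover the chiral limit. We prove uniqueness in that limit, and global minimality. To our knowledge both results are new for the coupled equations. The Perron-Frobenius idea used in the proofs comes from the random matrix literature \cite{aek}.

At the second level we use the difference between the actions of the broken (Nambu) and symmetric (Wigner) solutions, which is the bag constant of Cahill and Roberts \cite{cr}. Gluon loops and vacuum counterterms cancel in this difference. That a regulated $k^{-4}$ acts like a $\delta$-function goes back to Pagels \cite{pagels}. The pure $\delta$-function model was solved in \cite{mn}, and its combination with one-gluon exchange was studied numerically in \cite{jm}. We prove that the action converges to that of the combined model, and we locate its minimum.

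Sect.~2 sets up the action and settles the first level. Sect.~3 evaluates the limiting action, and Sect.~4 proves convergence to it. Sect.~5 derives the principal result and discusses its status. The one numerical inequality that we need is verified in the Appendix.

\section{Effective Action And Its Minimum In The Quark Propagator}

We consider Euclidean, flavour-diagonal propagators
$$S^{-1}(p)=i\gamma\cdot\hat p\,P(p)+B(p),\qquad P=pA,$$
with real $P,B$ and a cutoff $p\le p_c$. We write
$$x=p^2,\qquad \int_p=\int\frac{d^4p}{\pi^2}=\int x\,dx,$$
and $\langle\,,\rangle$ denotes the associated scalar product. Put $w=(P,B)$ and $g=(g_V,g_S)=w/|w|^2$.

Until Sect.~2.2 we allow any bare mass $m_0\ge0$, any gauge parameter $\xi\ge0$, and any $\Delta>0$ that is locally in $L^{3/2}$. The SDE is
\begin{equation}\label{sde}
w=w_b+Kg,\qquad w_b=(p,m_0),\qquad K={\rm diag}(K_V,K_S).
\end{equation}
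With $k=p-q$ and a bar for the angular average, the symmetric kernels are
\begin{equation}\label{kern}
K_S=\frac\lambda3(3+\xi)\,\overline{\Delta},\qquad
K_V=\frac\lambda3\,\overline{\Delta\,[(1+\xi)\,\hat p\cdot\hat q+2(1-\xi)(\hat p\cdot\hat k)(\hat q\cdot\hat k)]}.
\end{equation}
The matrix between $\hat p$ and $\hat q$ has eigenvalues $1+\xi$ and $3-\xi$. Hence $|K_V(p,q)|<K_S(p,q)$ for almost every $q$. We require $g\in L^3$. By H\"older's inequality, $K$ maps bounded subsets of $L^3$ to bounded equicontinuous sets, so $w$ is continuous.

In units of $N_cN_f/8\pi^2$, the quark part of the two-loop CJT potential and its auxiliary-field form \cite{hmc} are
\begin{align}
\Omega[g]&=\int_p\big[\ln|g|^2-2w_b\cdot g+2\big]-\langle g,Kg\rangle,\\
{\cal A}[f]&=\langle f,Kf\rangle-\int_p\ln|w_b+Kf|^2 .
\end{align}
Stationarity of $\Omega$ gives (\ref{sde}). On a solution, $w_b\cdot g=1-g\cdot Kg$, and so $\Omega={\cal A}$.

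\subsection{SDE And The Uniqueness Of Its Positive Solution}

\noindent{\bf Theorem 1.} {\it
(a) Eq.~(\ref{sde}) has at most one solution with $B>0$. It has one if $m_0>0$.

(b) Suppose $K_V$ and $K_S$ are non-negative operators. Then this solution is an absolute minimum of ${\cal A}$. Its $\Omega$ is strictly below that of every other solution, apart from the mirror solution $(P,-B)$ at $m_0=0$.

(c) Suppose also that $K_V(p,q)\ge0$ and $m_0=0$. Then there is exactly one solution $(P_W,0)$ with $P_W\ge p$. A solution with $B>0$ exists if and only if $\|P_W^{-1}K_SP_W^{-1}\|>1$.}

\medskip
For (a), take two positive solutions and put
$$D=|w-w'|,\qquad \beta=\sqrt{BB'},\qquad \zeta=1/(|w||w'|).$$
Then $|g-g'|=\zeta D$ and $\sqrt{g_Sg_S'}=\zeta\beta$. The Minkowski and Cauchy-Schwarz inequalities give, respectively,
\begin{equation}\label{pair}
D\le K_S(\zeta D),\qquad m_0+K_S(\zeta\beta)\le\beta .
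\end{equation}
The first is strict at every $p$ unless $g_V=g_V'$. Suppose $\theta=\max D/\beta$ is positive. At the maximum,
$$D\le K_S(\zeta D)\le\theta K_S(\zeta\beta)\le\theta\beta=D .$$
Equality throughout forces $g_V=g_V'$ and $D=\theta\beta>0$ everywhere. Thus $P=P'$ and $B\neq B'$. These are compatible with $g_V=g_V'$ only if $P\equiv0$, in which case (\ref{sde}) gives $P=p$, a contradiction.

Existence for $m_0>0$ follows from Schauder's theorem on the set $|P|\le C$, $m_0\le B\le C$, where $|g|\le1/m_0$. The uniqueness proof also works without a cutoff, for two solutions with $|w-w'|=o(\beta)$ at infinity.

For (b), let $w$ be the positive solution and $z=1/|w|^2$. For any $f\in L^3$ put $\delta=K(f-g)$ and $r=z|w+\delta|^2$. Since $2g\cdot\delta=r-1-z|\delta|^2$, we have the identity
\begin{equation}\label{ident}
{\cal A}[f]-{\cal A}[g]=\int_p(r-1-\ln r)+\Big[\langle f-g,K(f-g)\rangle-\int_pz|\delta|^2\Big].
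\end{equation}
The SDE gives $K_S(zB)\le B$. Schur's test and $|K_V|\le K_S$ then give
\begin{equation}\label{schur}
\|z^{1/2}Kz^{1/2}\|\le1 .
\end{equation}
For $K\ge0$ this implies $KzK\le K$. Both terms in (\ref{ident}) are therefore non-negative.

If another solution has the same action, then $r=1$, and so $\delta=K(z\delta)$. Thus (\ref{pair}) holds with $D=|\delta|$, $\beta=B$ and $\zeta=z$. The same maximum argument gives $m_0=0$, $\delta_V=0$ and $\delta_S\neq0$ everywhere. With $r=1$, this is the mirror solution.

For (c), the SDE preserves the set
$$p\le P\le p+K_V(1/p),\qquad m_0\le B\le m_0+K_S(1/p),$$
on which $|g|\le1/p\in L^3$. Schauder's theorem gives a solution in this set for $m_0>0$, and one with $B=0$ for $m_0=0$. The latter is unique, because two such solutions obey
$$0\le\Big\langle\frac1P-\frac1{P'},K_V\Big(\frac1P-\frac1{P'}\Big)\Big\rangle=-\int_p\frac{(P-P')^2}{PP'} .$$
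As $m_0\to0$, a subsequence of the massive solutions converges uniformly to a solution with either $B>0$ or $B\equiv0$. In the second case Fatou's lemma carries (\ref{schur}) over to the Wigner solution. So a norm greater than one implies that a positive solution exists. Conversely, if the norm is at most one, (\ref{ident}) shows that the Wigner solution minimizes ${\cal A}$. By (b) there is then no positive solution. This completes the proof.

\subsection{Structure Of The Confining Kernel}

We return to (\ref{model}), with $\xi=m_0=0$, and measure momenta in units of $\eta$, where
\begin{equation}\label{eta}
\eta^2=2\lambda\mu^2L,\qquad L=\ln(\Lambda^2/m^2),\qquad \epsilon=m/\eta .
\end{equation}
Then $K_S=J+\lambda G$. The one-gluon part $G$ has kernel $1/\max(p^2,q^2)$, and $J$ is convolution with
$$j(k)=\frac1{Lk^2(k^2+\epsilon^2)} .$$

In coordinate space, $G$ and $J$ are multiplication by $4/r^2$ and by
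$$d(r)=\frac2L\int_0^1K_0(\epsilon r\sqrt u)\,du ,$$
where $K_0$ is the Bessel function. The function $d$ decreases, $r^2d$ increases, and $d(r)\to1$ for each $r$ as $m\to0$.

The operator $K_V$ acts on radial vector fields through the tensor $(\delta_{\mu\nu}+2\hat k_\mu\hat k_\nu)/3$. The radial component of its Fourier transform is
$$d_V(r)=d(r)-2r^{-4}\int_0^r\rho^3d(\rho)\,d\rho .$$
The one-gluon part drops out, since this expression vanishes for $r^{-2}$. The two monotonicity properties give $0\le d_V\le d/2$. They also give $d(r)\le d(r_0)(1+r_0^2/r^2)$ for any $r_0$. Hardy's inequality reads $G\le4p^2$. Hence, for each $\kappa>0$ and all small $m$,
\begin{equation}\label{ops}
0\le K_S\le(1+\kappa/\lambda)(1+\lambda G),\qquad
0\le K_V\le M\equiv\tfrac12(1+\kappa)+2\kappa p^2 .
\end{equation}

The kernel $K_V(p,q)$ is also non-negative. With $c=\hat p\cdot\hat q$, the bracket in (\ref{kern}) is
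$$[-4pqc^2+3(p^2+q^2)c-2pq]/k^2 .$$
It changes sign once, from negative to positive, as $c$ increases. Its average against $1/k^2$ is zero, and the remaining factor $k^2\Delta$ increases with $c$. So its average against $\Delta$ is non-negative.

All of Theorem 1 therefore applies. The quantity to be varied with respect to $\mu$ is the difference between the Wigner and Nambu potentials,
\begin{equation}
{\cal B}=\Omega_W-\Omega_N .
\end{equation}
The effective action per unit volume is minus the potential, so ${\cal B}$ is the action of the true vacuum measured from the symmetric one.

\section{Evaluation Of The Limiting Action}

For every $R>0$ the weight of $j$ in $|k|<R$ is $\ln(1+R^2/\epsilon^2)/L$, which tends to $1$. This suggests that $K_S\to1+\lambda G$ and $K_V\to1/2$. We solve this limiting problem here and justify the limit in Sect.~4. We take $0<\lambda<1/4$. For $\lambda>1/4$, one-gluon exchange alone generates a mass of the order of the cutoff \cite{crit}.

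Write $s=g_S$. The limiting SDE is
$$P=p+g_V/2,\qquad B=s+\Phi,\qquad \Phi=\lambda Gs .$$
Its Wigner solution is $P_0=(p+\sqrt{p^2+2})/2$. The function $z_0=1/P_0^2$ obeys $x=(2-z_0)^2/4z_0$, and $z_0>1$ precisely when $x<1/4$. We put $\nu_0=1/z_0-1$.

For $B>0$, put $z=1/|w|^2=1/(1+\nu)$. Then $P=2p/(2-z)$ and $s=\Phi/\nu$. The condition $P^2+B^2=1/z$ becomes
\begin{equation}\label{alg}
x=\psi(\nu)-\Phi^2\Big(1+\frac1{2\nu}\Big)^2,\qquad \psi(\nu)=\nu+\frac1{4(1+\nu)} .
\end{equation}
For $\Phi>0$ this has a unique root $\nu(x,\Phi)>\max(0,\nu_0)$, which increases with $\Phi$. Also $s\le1$, and $s\to\sqrt{\max(1-4x,0)}$ as $\Phi\to0$. The SDE reduces to
\begin{equation}\label{ode}
-(x^2\Phi')'=\lambda x\,\frac{\Phi}{\nu(x,\Phi)} .
\end{equation}
We seek positive functions, regular at $x=0$, with $\Phi$ and $x\Phi'$ of order $x^{-\gamma}$ at infinity for some $\gamma>1/2$.

Eq.~(\ref{ode}) obeys a comparison principle of the usual sublinear type \cite{bo}. Let $\Phi_+$ be a supersolution, meaning that it obeys (\ref{ode}) with $\ge$, concave corners being allowed. Let $\Phi_-$ be a subsolution. On a maximal interval where $\Phi_->\Phi_+$, the Wronskian
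$$x^2(\Phi_-'\Phi_+-\Phi_-\Phi_+')$$
strictly increases, because $\nu$ increases with $\Phi$. But it is $\ge0$ at the left end and $\le0$ at the right end, including the cases of $0$ and $\infty$. Hence $\Phi_-\le\Phi_+$.

For existence, take $1/2<\gamma<1$ with $\gamma(1-\gamma)>\lambda$. The function $\Phi=C(1+x)^{-\gamma}$ obeys
$$-(x^2\Phi')'\ge\gamma(1-\gamma)\,x\Phi/(1+x).$$
It is a supersolution for large $C$, since $\nu\ge\nu_0\sim x$ at large $x$, and $\nu\to\infty$ with $\Phi$ at bounded $x$. Zero is a subsolution. The method of sub- and supersolutions gives a solution between them, which is positive because $\Phi=\lambda Gs$. By comparison this solution $\Phi_\lambda$ is unique and increases with $\lambda$. By uniqueness it is continuous in $\lambda$.

Now define
\begin{equation}
h(z)=\frac{2zx}{2-z}-\ln z,\qquad H(z)=h(z)-h(z_0).
\end{equation}
The function $h$ is convex on $0<z<2$ with its minimum at $z_0$, so $H\ge0$. Eq.~(\ref{alg}) says that $z$ minimizes $H(z)+\Phi^2z/(1-z)$ over $0<z<1$. In particular $H(z)\le\Phi^2/\nu_0$ for $x>1/4$. The following integrals over the solution therefore converge:
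\begin{equation}\label{WE}
W(\lambda)=\int_pH(z),\qquad E(\lambda)=\int_ps\Phi=\frac1\lambda\int_0^\infty x^2\Phi'^2dx .
\end{equation}
We need three of their properties.

First, $E$ is continuous and increasing. By (\ref{alg}),
\begin{equation}\label{sphi}
s\Phi=\frac{\nu}{1+\nu}-\frac{4x\nu}{(1+2\nu)^2},\qquad 4x\le\frac{(1+2\nu)^2}{1+\nu}.
\end{equation}
The $\nu$-derivative of $s\Phi$ is $(1+\nu)^{-2}-4x(1-2\nu)(1+2\nu)^{-3}$, which is positive by the second relation. So $s\Phi$ increases with $\Phi$ at fixed $x$.

Second, there is a Feynman-Hellmann relation. Since $\Phi_\lambda$ is a positive solution of a linear equation with potential $1/\nu_\lambda$, Jacobi's inequality gives
$$\int_p\chi^2/\nu_\lambda\le\lambda^{-1}\int_0^\infty x^2\chi'^2dx .$$
Take $\chi=\Phi_{\lambda'}$ and use the minimizing property of $z_{\lambda'}$. This yields
$$W(\lambda')+E(\lambda')\le W(\lambda)+(\lambda'/\lambda)E(\lambda').$$
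Exchanging $\lambda$ and $\lambda'$ and letting them approach each other, we obtain
\begin{equation}\label{fh}
\lambda\,dW/d\lambda=E .
\end{equation}

Third, for $x<1/4$ we have $z<1<z_0$, and hence $H(z)\ge H(1)$. Using $\partial_xH(1)=-4(z_0-1)/(2-z_0)$ and integrating by parts, we find
\begin{equation}\label{W0}
W_0\equiv\int_0^{1/4}xH(1)\,dx=\int_1^2\frac{(2-z)^4(z-1)(z+2)}{32z^4}\,dz=\frac{16\ln2-11}{64}.
\end{equation}
This is the bag constant of the pure $\delta$-function model \cite{cr,mn}.

\section{Removal Of The Regulators}

\noindent{\bf Theorem 2.} {\it Let $0<\lambda<1/4$, and let $m\to0$ and $p_c/\eta\to\infty$ at any relative rate. Then the Nambu solution eventually exists, and ${\cal B}/\eta^4\to W(\lambda)$. The convergence is uniform on compact ranges of $\lambda$.}

\medskip
We work in units of $\eta$. Split $j$ at $|k|=1$. The inner part is an approximate identity. The outer part is at most $1/Lk^4$, and its convolution with $1/p$ is uniformly $O(1/L)$. The angular average of the tensor in $K_V$ is $\delta_{\mu\nu}/2$. Consequently, if $|f_m|\le C/p$ and $f_m\to f$ locally in $L^2$, then
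\begin{equation}\label{conv}
Jf_m\to f,\qquad K_Vf_m\to f/2\qquad\mbox{locally in }L^2 .
\end{equation}
The convergence is global if the $f_m$ have a common compact support.

We begin with the Wigner solution. Put $f=1/P_W-1/P_0$, with $1/P_W=0$ beyond the cutoff. Inside the cutoff,
$$P_W-P_0=K_Vf+e,\qquad e=(K_V-\tfrac12)P_0^{-1},$$
and $e\to0$ by (\ref{conv}). For a smooth radial $\chi$ of compact support,
$$-\int_p\chi^2\frac{(P_W-P_0)^2}{P_WP_0}=\langle\chi f,K_V\chi f\rangle+\langle\chi f,[\chi,K_V]f\rangle+\langle\chi^2f,e\rangle .$$
The first term on the right is non-negative. The second is $O(1/L)$, because $|f|\le1/p$ and the kernel of the commutator is at most $C\min(|k|,1)/Lk^4$. The third tends to zero. So $P_W\to P_0$ locally in measure. Dominated convergence gives $1/P_W\to1/P_0$ locally in $L^2$, and (\ref{conv}) then gives the same for $P_W\to P_0$.

A test function supported in $x<1/4$, where $P_0<1$, now shows that $\|P_W^{-1}K_SP_W^{-1}\|>1$ for small $m$. Thus the Nambu solution exists. Write $f=(1/P_W,0)+\varphi$ in ${\cal A}$, and put $(a,b)=K\varphi$. Theorem 1(b) gives
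\begin{equation}\label{max}
{\cal B}=\max_\varphi\Big\{\int_p\Big[\ln\frac{(P_W+a)^2+b^2}{P_W^2}-\frac{2a}{P_W}\Big]-\langle\varphi,K\varphi\rangle\Big\}.
\end{equation}
We bound this from both sides with the help of
$$Q(z,P,a)=z(P+a)^2-1-\ln(zP^2)-2a/P .$$
Completing the square shows that
\begin{equation}\label{HQ}
H(z)=\max_a\,[Q(z,P_0,a)-2a^2],
\end{equation}
with the maximum at $P_0+a=2p/(2-z)$.

{\it Upper bound.} For any $z>0$, the inequality $\ln y\le zy-1-\ln z$ bounds the integrand in (\ref{max}) by $Q(z,P_W,a)+zb^2$. Fix $\lambda<\lambda'<1/4$. Choose $z=z_{\lambda'}$ for $p\le R$, and $z=1/P_W^2\le1/p^2$ for $p>R$.

Schur's test with $B_{\lambda'}$ gives
$$\|z_{\lambda'}^{1/2}(1+\lambda'G)z_{\lambda'}^{1/2}\|\le1 .$$
Since $\sup z_{\lambda'}<1$, this norm is strictly less than one when $\lambda'G$ is replaced by $\lambda G$. Moreover $p^2z_{\lambda'}\to1$ at infinity. By (\ref{ops}), therefore, $\|z^{1/2}K_Sz^{1/2}\|\le1$ for large $R$, small $\kappa$ and small $m$. Hence $\int_pzb^2\le\langle\varphi_S,K_S\varphi_S\rangle$.

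Eq.~(\ref{ops}) also gives $\langle\varphi_V,K_V\varphi_V\rangle\ge\int_pa^2/M$. For $p>R$ we have $Q=a^2/P_W^2\le a^2/M$. It follows that
$${\cal B}\le\int_{p\le R}\max_a\,[Q(z_{\lambda'},P_W,a)-a^2/M].$$
The maximum is a linear combination of $1$, $P_W^{\pm2}$ and $\ln P_W$ with bounded coefficients, apart from the bounded term $\ln z_{\lambda'}$. We may therefore let $m\to0$, and then $\kappa\to0$. By (\ref{HQ}), $\limsup{\cal B}\le W(\lambda')$. Finally let $\lambda'\to\lambda$.

{\it Lower bound.} Choose $\varphi=g_\lambda-(1/P_W,0)$ for $p\le R$ and $\varphi=0$ beyond, where $g_\lambda$ is the solution of Sect.~3. Since $K_V(p,q)\ge0$, we have $P_W+a\ge p$. The integrand in (\ref{max}) is the sum of
$$\ln\Big[1+\frac{b^2}{(P_W+a)^2}\Big]\qquad\mbox{and}\qquad 2\ln\Big(1+\frac a{P_W}\Big)-\frac{2a}{P_W}.$$
The first is non-negative, so Fatou's lemma applies to it. The second has modulus at most $\min(2|a|/p,\,a^2/p^2)$, so its integral converges when $a$ converges in $L^2$.

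By (\ref{conv}), $a\to(P_\lambda-P_0)1_{p\le R}$ and $b\to b_R\equiv(1+\lambda G)(s_\lambda1_{p\le R})$. Using (\ref{HQ}), we get
$$\liminf{\cal B}\ge\int_{p\le R}\Big[H(z_\lambda)+\ln\frac{P_\lambda^2+b_R^2}{P_\lambda^2+B_\lambda^2}+s_\lambda(B_\lambda-b_R)\Big].$$
As $R\to\infty$, $b_R$ increases to $B_\lambda$. The last term is non-negative. The logarithm is bounded in modulus by the integrable function $B_\lambda^2/p^2$, and it tends to zero. Hence $\liminf{\cal B}\ge W(\lambda)$.

Both bounds remain valid if $\lambda$ varies with $m$ and converges. This gives the uniformity and completes the proof.

\section{Results And Discussion}

By (\ref{model}), (\ref{eta}) and Theorem 2,
\begin{equation}\label{F}
\lim\frac{\cal B}{L^2}=4\lambda^2\mu^4W(\lambda)=4\Lambda^4F(\lambda),\qquad F(\lambda)=\lambda^2e^{8/(9\lambda)}\,W(\lambda).
\end{equation}
The divergent factor $L^2$ does not depend on $\mu$, so it has no effect on the variation. At fixed $\mu$, the expression $\lambda^2W$ strictly increases with $\lambda$. Thus the variation performed in \cite{mitra} has no stationary point once the action is evaluated in this way. At fixed $\Lambda$, eq.~(\ref{fh}) shows that $F'$ has the sign of
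\begin{equation}\label{Z}
Z(\lambda)=E-nW,\qquad n=\frac8{9\lambda}-2 .
\end{equation}

\noindent{\bf Theorem 3.} {\it $F$ has exactly one stationary point in $0<\lambda<1/4$. It is the absolute minimum, and it lies in $2/9<\lambda<1/4$. Equivalently,}
\begin{equation}\label{main}
\boxed{\,e^{-1}<\Lambda/\mu<e^{-8/9}\,},\qquad \frac{2\pi}9<\alpha_s(\mu)<\frac\pi4 .
\end{equation}

First we show that $Z<0$ for $\lambda\le2/9$, where $n\ge2$. For $x\le1/4$ put $y=1-z$. Eq.~(\ref{sphi}) gives
$$2[H(z)-H(1)]-s\Phi=-2\ln(1-y)-y-4xy\,\frac{1+3y}{(1+y)^2}.$$
This is non-negative, since $-2\ln(1-y)\ge2y+y^2$ and $1+3y\le(1+y)^3$. As $H\ge0$ for the remaining $x$,
$$-Z\ge2W-E\ge2W_0-\int_{1/4}^\infty xs\Phi\,dx .$$
By (\ref{W0}), $2W_0>0.00282$. The Appendix shows that the integral is below $0.00279$ for all $\lambda\le2/9$. Hence $Z<0$.

Next we show that $Z\to+\infty$ as $\lambda\to1/4$. Let $\lambda\ge2/9$ and put
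$$\gamma=\tfrac12(1+\sqrt{1-4\lambda}),\qquad c=\min\{1/5,\ \Phi_{2/9}(1)\}.$$
For $x\ge1$ the function $\Phi_-=cx^{-\gamma}$ obeys $\Phi_-^2(1+1/2x)^2\le1/[4(1+x)]$. By (\ref{alg}) this means $\nu(x,\Phi_-)\le x$, so $\Phi_-$ is a subsolution. Comparison on $[1,\infty)$ gives $\Phi_\lambda\ge\Phi_-$. Since $s\Phi$ increases with $\Phi$,
$$E\ge\int_1^\infty\Phi_-^2\,dx=\frac{c^2}{\sqrt{1-4\lambda}} .$$
By (\ref{fh}) and the monotonicity of $E$, we have $W(\lambda)\le W(2/9)+E(\lambda)\ln(9/8)$. With $n\le2$ this gives
$$Z\ge[1-2\ln(9/8)]\,E-2W(2/9)\to+\infty .$$

Finally, eq.~(\ref{fh}) gives
$$\lambda\frac{d(nW)}{d\lambda}=-(2-n)(1+n)W+nZ .$$
For $2/9<\lambda<1/4$ we have $0<n<2$, so the right side is negative near any zero of $Z$. Since $E$ increases, $Z$ is strictly increasing near each of its zeros. It therefore has only one, and $F$ decreases before it and increases after it. This proves the theorem.

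The ratio is thus determined exactly, as the unique root of $E=nW$ for the solution of (\ref{ode}). Eq.~(\ref{main}) encloses it within 6\% of $0.39$. By the uniformity in Theorem 2, the minimum of the regulated action, over any compact subcritical range containing this root, tends to the same value. Both the estimate $0.246$ of \cite{mitra} and the input value $0.20$ of \cite{mh} are excluded as stationary points.

\subsection{Status Of The Ratio $\Lambda/\mu$}

For $\mu=1$~GeV, eq.~(\ref{main}) puts $\Lambda$ between $367$ and $412$~MeV. The lattice value of the three-flavour $\Lambda_{\overline{MS}}$ is about $340$~MeV \cite{lat}. The comparison is only indicative, because a one-loop $\Lambda$ belongs to no definite scheme, and $\mu=1$~GeV is a phenomenological choice.

Theorems 2 and 3 are statements about the model (\ref{model}). We have taken over from \cite{mitra} the form of the propagator, the two-loop truncation, the coupling frozen at the scale $\mu$, and the postulate that stationarity fixes $\mu$. None of these has been derived from QCD, and the result does not compete with a lattice determination. The limit $m\to0$ is approached only logarithmically, and the quark mass scale $\eta$ grows like $\sqrt L$. Models that keep $m$ finite \cite{cornwall} need not give the same ratio.

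Theorem 1 is independent of these choices. Part (a) holds for every positive rainbow kernel in its class, whatever the sign of $K_V$. Among the many solutions that such kernels can have \cite{wang}, at most one has $B>0$ at a given cutoff and bare mass. Parts (b) and (c) give conditions under which that solution exists and has the lowest potential.

\section*{Appendix: Explicit Supersolution At $\lambda=2/9$}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Put $\tau=8x/3$ and $C=0.037/0.9488$, and define
\begin{equation}
\Phi_+=\begin{cases}0.06825-\frac29(0.51x-0.36x^2),&x\le3/8,\\[2pt]
C\tau^{-0.65}(1-0.0512\,\tau^{-2}),&x\ge3/8.\end{cases}
\end{equation}
Both pieces equal $0.037$ at $x=3/8$. There $x\Phi_+'$ jumps from $-0.02$ to $-0.51432\,C<-0.02$, so the corner is concave. The function $s_+=-(x^2\Phi_+')'/\lambda x$ is
\begin{equation}
s_+=\begin{cases}1.02-2.16x,&x<3/8,\\[2pt]
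(C/x)\,\tau^{-0.65}(1.02375+1.007424\,\tau^{-2}),&x>3/8.\end{cases}
\end{equation}
Put $\nu_+=\Phi_+/s_+$ and $\Theta=\Phi_++s_+/2$. By (\ref{alg}), $\Phi_+$ is a supersolution provided that
\begin{equation}
{\cal D}\equiv\psi(\nu_+)-x-\Theta^2\le0 .
\end{equation}
We check this on three intervals.

{\it (i) $0\le x\le3/8$.} Here $\nu_+$ is a linear function plus a positive multiple of $1/s_+$, so it is convex. Since $\psi$ is convex and increasing, $\psi(\nu_+)$ is convex. Also $0<\Theta<0.579$, $|\Theta'|<1.194$ and $\Theta''=0.16$, so $(\Theta^2)''<3.1$. On an interval of length $1/16$, therefore, ${\cal D}$ exceeds its larger end value by at most $3.1/(8\cdot16^2)<0.0016$. The end values, to four decimals, are
$$\begin{array}{c|ccccccc}
16x&0&1&2&3&4&5&6\\ \hline
-{\cal D}&0.0331&0.0133&0.0036&0.0029&0.0090&0.0165&0.0064
\end{array}$$
Hence ${\cal D}<0$ throughout.

{\it (ii) $3/8\le x\le1/2$.} On the outer piece,
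$$\nu_+=\frac{x(x^2-0.0072)}{1.02375x^2+0.141669}.$$
For any $b>0$ the derivative of $x/(x^2+b)$ is at least $-1/(8b)$, and this gives $\nu_+'<1.11$. Since $\nu_+<1/2$, we have $0<\psi'<8/9$. So $\psi(\nu_+)-x$ decreases, and so does $\Theta$. It is enough to compare the first at the left end of each subinterval with $\Theta^2$ at the right end:
$$\begin{array}{c|ccc}
\mbox{interval}&[0.375,0.4]&[0.4,0.45]&[0.45,0.5]\\ \hline
\psi(\nu_+)-x\ \mbox{is below}&0.0130&0.0085&0.0016\\
\Theta^2\ \mbox{is above}&0.0156&0.0099&0.0068
\end{array}$$

{\it (iii) $x\ge1/2$.} It suffices to show that $\nu_+\le\nu_0$, since $\psi(\nu_0)=x$. Now
$$x^2\Big(\frac x{\nu_+}-1\Big)\ge\ell(x)\equiv0.148869+0.02375x^2,\qquad
x^2\Big(\frac x{\nu_0}-1\Big)=\varrho(x)\equiv\frac{(2-z_0)^4}{64(1-z_0)} .$$
The function $\ell$ increases. The function $\varrho$ decreases up to $x=2/3$ and then increases to $1/4$, so on any interval it is largest at an end. With $\nu_0=(x-1+\sqrt{x^2+2x})/2$ we find
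$$\begin{array}{c|cccc}
\mbox{interval}&[1/2,1]&[1,8/5]&[8/5,49/16]&[49/16,\infty)\\ \hline
\varrho\ \mbox{is below}&0.15471&0.1707&0.1954&0.25\\
\ell\ \mbox{is above}&0.15480&0.1726&0.2096&0.37
\end{array}$$

Thus $\Phi_+$ is a supersolution for $\lambda=2/9$, and so for every smaller $\lambda$. Comparison gives $\Phi_\lambda\le\Phi_+$. Since $s\Phi$ increases with $\Phi$, it follows that $s\Phi\le s_+\Phi_+$. Finally $\Phi_+(1/4)<0.04492$, $\int_{1/4}^{3/8}xs_+\,dx=0.013125$ and $C^2<0.001521$. Therefore
\begin{align}
\int_{1/4}^\infty xs\Phi\,dx&\le\Phi_+(1/4)\int_{1/4}^{3/8}xs_+\,dx+\frac38C^2\Big[\frac{1.02375}{0.3}+\frac{1.007424}{2.3}\Big]\nonumber\\
&<0.000590+0.002197<0.00279,
\end{align}
which is the bound used in Sect.~5.

\end{document}
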